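\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Ac}{\mathscr A}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ddc}{dd^c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\title{Volume growth and equidistribution on attracting sets of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that on any proper trapping region of a degree $d$ endomorphism of $\Pb^k$, the volume grows at an exponential rate strictly smaller than $d^{k-1}$. It follows that on every attracting set of codimension $1$, all currents equidistribute exponentially fast and the ergodic measures of maximal entropy are hyperbolic. We also characterize the invariant currents with continuous potential, and show that this potential need not be H\"older.
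\end{abstract}

\section{Introduction}

This article shows that two basic properties of codimension $1$ attracting sets, known so far under dissipativity assumptions, always hold. Let $f$ be a holomorphic endomorphism of $\Pb^k$, $k\geq2$, of algebraic degree $d\geq2$. A \textit{trapping region} is an open set $U$ with $f(U)\Subset U$, and $\Ac:=\bigcap_nf^n(U)$ is its \textit{attracting set}. We write $\Cc_1(E)$ for the set of positive closed $(1,1)$-currents of mass $1$ supported in $E$, and $\Lambda:=d^{1-k}f_*$. The set $\Ac$ has \textit{codimension $1$} if $\Ac\neq\Pb^k$ and $\Cc_1(\Ac)\neq\varnothing$.

Under a geometric assumption (HD), recalled in Section \ref{sec pre}, Dinh \cite{Di} constructed an \textit{attracting current} $\tau$, which is the limit of $\Lambda^nS$ for all continuous $S\in\Cc_1(U)$. Daurat and Taflin \cite{DT} added the assumption that $f$ is of \textit{small topological degree} on $\Ac$, a notion due to Daurat \cite{Da1}. They proved that $\tau$ then has continuous potential and attracts all of $\Cc_1(U)$ with exponential speed. They also proved that ergodic measures of entropy $(k-1)\log d$ are hyperbolic provided that
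$$d_{k,loc}:=\limsup_{n\to\infty}\Big(\int_U(f^n)^*\omega^k\Big)^{1/n}$$
is smaller than $d^{k-1}$, where $\omega$ is the Fubini--Study form. They left open whether this inequality, or the hyperbolicity, always holds. Exponential convergence and hyperbolicity were obtained in \cite{T1} under a smallness assumption on the differential of $f$; see also \cite{Da2}. Later, Taflin \cite{T2} constructed attracting currents and equilibrium measures on arbitrary attracting sets. The speed of convergence, the uniqueness of the invariant current and the hyperbolicity are raised there as open problems.

Our main result is that the above inequality needs no assumption.

\begin{theorem}\label{th gap}
For every trapping region $U\neq\Pb^k$ we have $d_{k,loc}<d^{k-1}$.
\end{theorem}

To our knowledge, previous estimates without a dissipativity assumption, such as the bound $o(d^n)$ in \cite[Section 6]{Di}, gave no exponential gain. Theorem \ref{th gap} allows us to remove both the small topological degree and (HD) from \cite[Theorem 1.3]{DT}.

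\begin{theorem}\label{th speed}
Let $\Ac$ be an attracting set of codimension $1$ with a trapping region $U$. There exist $n_0\geq1$, finitely many currents $\tau_1,\dots,\tau_l\in\Cc_1(\Ac)$ fixed by $\Lambda^{n_0}$, and constants $c>0$, $0<\delta<1$ with the following property. To each $S\in\Cc_1(\overline U)$ corresponds a convex combination $\Pi S$ of the $\tau_i$ such that
$$|\langle\Lambda^nS-\Lambda^n\Pi S,\phi\rangle|\leq c\,\delta^n\|\phi\|_{\mathcal C^2}$$
for all $n\geq0$ and all test forms $\phi$. If $U$ satisfies (HD), then $l=1$ and $\tau_1=\tau$, so $\tau$ is the only $\Lambda$-invariant current in $\Cc_1(U)$.
\end{theorem}

Several limits are needed in general: the union of the coordinate hyperplanes is an attracting set of $[z_0^d:\cdots:z_k^d]$. The hyperbolicity also becomes unconditional.

\begin{theorem}\label{th hyp}
Let $\Ac\neq\Pb^k$ be an attracting set. The Lyapunov exponents of every ergodic measure on $\Ac$ of entropy $(k-1)\log d$ satisfy
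$$\chi_1\geq\dots\geq\chi_{k-1}\geq\tfrac12\log d>0>\tfrac12\log\frac{d_{k,loc}}{d^{k-1}}\geq\chi_k\geq-\infty.$$
\end{theorem}

The situation is different for the continuity of the potential. There, small topological degree is exactly the right condition, and (HD) is again superfluous.

\begin{theorem}\label{th pot}
Let $U\neq\Pb^k$ be a trapping region and let $\tau=\omega+\ddc u_\tau\in\Cc_1(U)$ be invariant by $\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(1)] $u_\tau$ is bounded.
\item[(2)] $f$ is of small topological degree on some trapping region containing $\supp\tau$.
\item[(3)] $|u_\tau(x)-u_\tau(y)|\leq A|\log\dist(x,y)|^{-\alpha}$ for some $A,\alpha>0$ and all close $x,y$.
\end{enumerate}
Moreover, for each $d\geq5$ there is an example in $\Pb^2$ satisfying (HD) and these conditions, for which (3) fails when $\alpha>\log d/\log2$. In particular, $u_\tau$ is not H\"older continuous.
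\end{theorem}

The implication from (2) to (1) for attracting currents is due to Daurat \cite{Da1}, and (3) was obtained under (HD) in \cite{DT}, where H\"older continuity was left open.

Let us describe the proof of Theorem \ref{th gap}. Since $f(U)\Subset U$, there is room to average currents over small automorphisms. This yields a function $w\geq0$ with at most logarithmic poles such that $w\geq\Lambda w+c$ near the invariant currents. If the theorem were false, we would obtain an invariant measure with about $d^{(k-1)n}$ inverse branches of order $n$. The function $w$ must then have a genuine logarithmic pole at almost every point. By Siu's theorem, the measure lives on periodic hypersurfaces. Finally, the inequality for $w$ shows that these are transversally contracting on average, which is incompatible with the way the measure was built.

We do not treat higher codimension. Our argument uses envelopes of plurisubharmonic functions and the counting of points, and the analogous questions remain open there.

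Section \ref{sec pre} contains preliminaries and Section \ref{sec gap} the proof of Theorem \ref{th gap}. Theorems \ref{th speed} and \ref{th pot} are proved in Section \ref{sec equi}, and Theorem \ref{th hyp} in Section \ref{sec hyp}.

\section{Trapping regions and currents}\label{sec pre}

We use \cite{De,DS2} for standard pluripotential theory. Throughout, $s:=k-1$, $U\neq\Pb^k$ is a trapping region and $K:=\overline U$. Then $f(K)\subset U$ and $K\neq\Pb^k$. The set $f^{-1}(U)$ is a proper trapping region containing $K$. We normalize $\ddc$ by $\omega=\ddc\log\|z\|$, and $\|S\|_E$ is the mass of $S$ on $E$. Constants $C$ never depend on $n$.

The operator $\Lambda=d^{-s}f_*$ acts on currents of all degrees and commutes with $d$ and $\ddc$. On functions,
$$\Lambda v(x)=d^{-s}\sum_{f(y)=x}v(y),$$
where preimages are counted with multiplicity. We set $\eta_n:=d^{-sn}(f^n)^*\omega^k$, so that $\int v\,d\eta_n=\int\Lambda^nv\,\omega^k$. Theorem \ref{th gap} says that $\eta_n(U)$ decays exponentially.

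Condition (HD) asks for a point $I\notin U$ and a hyperplane in $U$ such that each line through $I$ meets $U$ in a set which is star-shaped about its point on the hyperplane. In this case there is $\tau\in\Cc_1(U)$ such that $\Lambda^nS\to\tau$ for every continuous $S\in\Cc_1(U)$ \cite{Di}.

We say that $f$ is of \textit{small topological degree} on $U$ if $\sup\Lambda^n\one_U$ decays exponentially. This agrees with the pointwise definition of \cite{DT}. Indeed, $\Lambda^n\one_K$ is upper semicontinuous, so if each $x$ has some $n(x)$ with $\Lambda^{n(x)}\one_K(x)<1/2$, then $n(x)$ can be chosen bounded. One concludes with $\Lambda^n\one_K(x)\leq\frac12\sup\Lambda^{n-n(x)}\one_K$.

The following regularization is classical; see \cite{Di} and \cite[Section 2.2]{T2}. For small $r>0$, fix a smooth radial probability density on the space of $(k+1)\times(k+1)$ matrices which is positive exactly on $\{|\xi|<r\}$. Let $u$ be $\omega$-psh, $S=\omega+\ddc u$ and $G(z)=u([z])+\log\|z\|$. Define $A_ru$ by the condition that $A_ru([z])+\log\|z\|$ is the average of $G(e^\xi z)$, and set $A_rS:=\omega+\ddc A_ru$. The open set
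$$X_r(S):=\{x\,;\ e^\xi x\in\supp S\text{ for some }|\xi|<r\}$$
lies between the $C^{-1}r$- and $Cr$-neighborhoods of $\supp S$.

\begin{lemma}\label{le reg}
The function $A_ru$ is smooth and $\omega$-psh. It equals $u$ outside $X_r(S)$. On $X_r(S)$ we have $A_ru>u$, and the form $A_rS$ is strictly positive.
\end{lemma}

\begin{proof}
Smoothness is a standard property of convolution. The function $\xi\mapsto G(e^\xi z)$ is psh on $\{|\xi|<r\}$. Its average is therefore at least $G(z)$, with equality exactly when it is harmonic, hence pluriharmonic. Since $\xi\mapsto e^\xi z$ is a submersion, this means that $[z]\notin X_r(S)$.

If $v$ is not collinear to $z$, then $\xi\mapsto(e^\xi z,e^\xi v)$ is also a submersion. So if the Levi form of the average vanishes at $(z,v)$, the Levi form of $G$ vanishes on an open set of directions near each $e^\xi z$. This again gives $[z]\notin X_r(S)$.
\end{proof}

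The next lemma is a local form of \cite[Proposition 4.7]{Di}.

\begin{lemma}\label{le cut}
Let $Q$ be a positive closed $(1,1)$-current on an open set $\Omega$ and let $\chi\geq0$ be smooth with compact support in $\Omega$. Then $\|\Lambda^n(\chi Q)\|\leq C$ and $\|d\Lambda^n(\chi Q)\|\leq Cd^{-n/2}$.
\end{lemma}

\begin{proof}
The forms $d^{-n}(f^n)^*\omega$ have uniformly bounded potentials. By the Chern--Levine--Nirenberg inequality,
$$I_j:=\int_{\supp\chi}Q\wedge(f^n)^*\omega^j\wedge\omega^{s-j}\leq Cd^{jn}.$$
The case $j=s$ gives the first bound. A test form of bidegree $(s,s-1)$ is a combination of forms $\gamma\wedge\Psi$, with $\gamma$ of bidegree $(1,0)$ and $\Psi$ strongly positive. By the Cauchy--Schwarz inequality,
$$|\langle\bar\partial\chi\wedge Q,(f^n)^*(\gamma\wedge\Psi)\rangle|\leq C(I_{s-1}I_s)^{1/2}\leq Cd^{sn-n/2}.\qedhere$$
\end{proof}

Fix smooth functions $0\leq\varphi,\chi\leq1$ with compact support in $f^{-1}(U)$, such that $\varphi=1$ on $K$ and $\chi=1$ on $\supp\varphi$. Set
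$$v_n:=\Lambda^n\varphi,\qquad\Theta_n:=\Lambda^n(\chi\omega).$$
For $n\geq1$ both are supported in $K$, the function $v_n$ is continuous, and
\begin{equation}\label{eq ddc}
\pm\ddc v_n\leq C\Theta_n,\qquad\pm\ddc\Theta_n\leq C\Lambda^n(\omega^2).
\end{equation}
Here $\Lambda^n(\omega^2)$ is positive, closed and of mass $d^{-n}$. Also, $v_n$ is the difference of potentials of $\Lambda^n(C\omega+\ddc\varphi)$ and $\Lambda^n(C\omega)$ which coincide outside $K$. By compactness of normalized quasi-psh functions, $(v_n)$ is bounded in $L^2$.

\section{Volume growth on a trapping region}\label{sec gap}

\subsection{An extremal potential}

\begin{proposition}\label{prop drift}
Let $\tau=\omega+\ddc u_\tau\in\Cc_1(K)$ be invariant by $\Lambda$. There exist a bounded $\omega$-psh function $u\geq u_\tau$, a constant $c>0$, a compact set $N$ and an open set $O$ such that:
\begin{enumerate}
\item[(i)] $\supp\tau\subset N\subset O\subset K$ and $f(O)\subset N$;
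\item[(ii)] every component of $\Omega:=\Pb^k\setminus N$ meets $\Pb^k\setminus K$;
\item[(iii)] $w:=u-u_\tau$ satisfies $w\geq\Lambda w+c\one_O$ almost everywhere, and $\Lambda w=0$ almost everywhere on $\Omega$.
\end{enumerate}
In particular, $c\sum_{n\geq0}\Lambda^n\one_O\leq w$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the family of $\omega$-psh functions equal to $u_\tau$ outside $K$. It is compact in $L^1$ and stable under maximum, so it has a greatest element $u$. Put $w:=u-u_\tau\geq0$ and $S:=\omega+\ddc u\in\Cc_1(K)$.

As $\Lambda\tau=\tau$, the function $u_\tau+\Lambda w$ is almost everywhere equal to an $\omega$-psh potential $u'$ of $\Lambda S$. We have $u'=u_\tau$ outside $f(K)$, and $X:=\supp\Lambda S\subset f(K)\subset U$. By Lemma \ref{le reg}, $u'':=A_ru'$ belongs to $\mathcal F$ for small $r$. Hence $u\geq u''\geq u'$, so $u$ is bounded and $w\geq\Lambda w$. The lower semicontinuous function $u''-u'$ is positive on $X$. It is therefore larger than some $c>0$ on an open neighborhood $O'$ of $X$.

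Let $\Omega$ be the union of the components of $\Pb^k\setminus X$ which meet $\Pb^k\setminus K$, and let $N:=\Pb^k\setminus\Omega\subset K$. Since $\partial N\subset X$, the set $O:=N\cup O'$ is open. The functions $\max(u'',u'+c)$ on $O$ and $u''$ on $\Omega$ agree on $O\cap\Omega\subset O'$. They glue to an element of $\mathcal F$. Thus $u\geq u'+c$ on $O$, that is, $w\geq\Lambda w+c$ there. Since $w=0$ outside $K$, this also gives $O\subset K$.

On $\Omega$ we have $\ddc\Lambda w=-\tau\leq0$. So $\Lambda w$ is non-negative and plurisuperharmonic there, and it vanishes on an open subset of each component. Hence $\Lambda w=0$ and $\tau=0$ on $\Omega$. Finally, $\Lambda w>0$ almost everywhere on the open set $f(O)$, so $f(O)\subset N$. The last assertion follows by iterating (iii).
\end{proof}

\subsection{Decay away from the invariant currents}

For the rest of this section, we fix an invariant $\tau\in\Cc_1(K)$ whose support contains the support of every invariant current in $\Cc_1(K)$. It suffices to take $\sum_{j\geq1}2^{-j}S_j$ for a dense sequence $(S_j)$ of invariant currents. Let $u,w,N,O,\Omega$ be given by Proposition \ref{prop drift}. If there is no invariant current, we put $N=\varnothing$ and $\Omega=\Pb^k$. As $f(N)$ lies in the interior of $N$, the set $L:=f^{-1}(\overline\Omega)$ is a compact subset of $\Omega$.

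\begin{lemma}\label{le out1}
There is $d^{-1}\leq\theta<1$ such that $\|\Theta_n\|_\Omega\leq C\theta^n$.
\end{lemma}

\begin{proof}
Otherwise $\sum t^n\|\Theta_n\|_\Omega=\infty$ for all $t>1$. Choose $t_j\in(1,d^{1/4})$ tending to $1$, and integers $M_j$ such that $Q_j:=\sum_{n=1}^{M_j}t_j^n\Theta_n$ has mass $a_j:=\|Q_j\|_\Omega\to\infty$. Then $\|dQ_j\|\leq C$ by Lemma \ref{le cut}, and
$$t_j\Lambda Q_j\geq Q_j-t_j\Theta_1.$$
In particular, $a_j-C\leq t_j\|\Lambda Q_j\|_\Omega\leq C\|Q_j\|_L$. So a limit value $Q$ of $Q_j/a_j$ on $\Omega$ is non-zero. It is positive, closed, supported in $K$, and satisfies $\Lambda Q\geq Q$ on $\Omega$.

Let $\chi_0\geq0$ be smooth with compact support in $\Omega$ and equal to $1$ on $L$. Then $\Lambda^n(\chi_0Q)\geq Q$ on $\Omega$ for all $n\geq1$. By Lemma \ref{le cut}, a limit value of the Ces\`aro means of $\Lambda^n(\chi_0Q)$ is an invariant positive closed current. It is supported in $K$ and has mass in $\Omega$. This contradicts the choice of $\tau$.
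\end{proof}

\begin{lemma}\label{le out2}
For $x\in L$ and $0<\rho\leq1$ we have $\inf_{B(x,\rho)}v_n\leq C(1+|\log\rho|)^2\theta^n$.
\end{lemma}

\begin{proof}
We first show that $v_n=O(\theta^n)$ in $L^1_{loc}(\Omega)$. If $B\subset B'\Subset\Omega$ are concentric coordinate balls, the averages of $v_n$ on $B$ and $B'$ differ by $O(\|\ddc v_n\|_\Omega)=O(\theta^n)$. As $v_n\geq0$, the set of points of $\Omega$ near which $v_n=O(\theta^n)$ in $L^1$ is therefore open and closed in $\Omega$. It contains $\Pb^k\setminus K$, so it equals $\Omega$ by (ii).

Now use coordinates $z$ centered at $x$, on a ball $B=\{|z|<2\rho_0\}$ contained in a fixed compact subset of $\Omega$. Everything below is uniform in $x\in L$, and we may assume $\rho\leq\rho_0$. Let $\psi_\rho$ be a regularized maximum of $\log|z|$ and $\log\rho-1$, equal to $\log|z|$ for $|z|\geq\rho$. Put $\alpha_\rho:=\ddc\psi_\rho$ and $\alpha:=\alpha_{\rho_0}$. Then $\alpha_\rho^k$ is a probability measure on $\{|z|\leq\rho\}$, and
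\begin{equation}\label{eq tele}
\alpha_\rho^j-\alpha^j=\ddc(\psi_\rho-\psi_{\rho_0})\wedge\sum_{i<j}\alpha_\rho^i\wedge\alpha^{j-1-i}.
\end{equation}
The function $\psi_\rho-\psi_{\rho_0}$ has compact support in $B$ and is bounded by $b:=C(1+|\log\rho|)$. By Stokes' formula,
$$\int_B\Lambda^n(\omega^2)\wedge\alpha_\rho^i\wedge\alpha^{s-1-i}=\int_B\Lambda^n(\omega^2)\wedge\alpha^{s-1}\leq Cd^{-n}.$$
Integrating by parts with \eqref{eq tele} and \eqref{eq ddc}, we get for $0\leq j\leq s$
$$\int_B\Theta_n\wedge\alpha_\rho^j\wedge\alpha^{s-j}\leq\int_B\Theta_n\wedge\alpha^s+Cbd^{-n}\leq Cb\theta^n.$$
A second integration by parts gives $\int v_n\alpha_\rho^k\leq\int v_n\alpha^k+Cb^2\theta^n\leq Cb^2\theta^n$.
\end{proof}

\subsection{Counting inverse branches}

Define $J$ by $f^*\omega^k=J\omega^k$, and write $\psi^{(n)}:=\sum_{j<n}\psi\circ f^j$ for any function $\psi$. Let $m$ be an invariant probability measure on $K$ with $\log J\in L^1(m)$. In particular, $m$ gives no mass to the critical set. Disintegrate $m=\int m_x\,dm(x)$, where $m_x$ is a probability measure on $f^{-1}(x)$. Put $p(y):=m_{f(y)}(\{y\})$, with the convention $p=0$ on the critical set. The number
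$$\Ec(m):=-\int\log p\,dm\in[0,k\log d]$$
is the average entropy of the $m_x$. It is Ruelle's \textit{folding entropy} \cite{Ru}.

\begin{lemma}\label{le fold}
Let $m$ be as above.
\begin{enumerate}
\item[(a)] If $m(\Omega)=1$, then $\Ec(m)<s\log d$.
\item[(b)] If $m(N)=1$, then $\Ec(m)\leq s\log d$. In case of equality, $\tau$ has a positive Lelong number at $m$-almost every point.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the quantitative inverse function theorem, as in \cite{BD}. If $C_0$ is large, then $\ell:=C_0-\log J\geq1$ has the following property. For each non-critical $y$, there is an inverse branch of $f$ on $B(f(y),e^{-\ell(y)})$ which sends $f(y)$ to $y$ and has Lipschitz constant at most $e^{\ell(y)}$.

Let $\Sigma:=\supp m\subset f(K)$. For $x\in\Sigma$ and $R\geq0$, set
$$Z_n(x,R):=d^{-sn}\,\sharp\{y\in\Sigma\,;\ f^n(y)=x,\ \ell^{(n)}(y)\leq R\}.$$
Let $r_0\leq1$. For each such $y$, composing the above branches gives an inverse branch of $f^n$ from $B(x,r_0e^{-R})$ into $B(y,r_0)$. Distinct branches have disjoint images. So if $D$ contains the $r_0$-neighborhood of $\Sigma$, then
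\begin{equation}\label{eq count}
Z_n(x,R)\leq\Lambda^n\one_D\quad\text{on }B(x,r_0e^{-R}).
\end{equation}

For $0<t\leq1$, consider the operator on functions on $\Sigma$
$$\Lc_tg(x):=d^{-s}\sum_{y\in\Sigma,\ f(y)=x}e^{-t\ell(y)}g(y),$$
in which critical points have weight $0$. We have
\begin{equation}\label{eq laplace}
\Lc_t^n1(x)=t\int_0^\infty e^{-tR}Z_n(x,R)\,dR.
\end{equation}
Let $g\geq0$ be a bounded Borel function with $\log g\in L^1(m)$. Apply the concavity of the logarithm with the weights $p(y)$ and integrate in $x$. This gives
\begin{equation}\label{eq jensen}
\int\log\Lc_tg\,dm\geq\int\log g\,dm+\Ec(m)-s\log d-t\int\ell\,dm.
\end{equation}

(a) By invariance, $\Sigma\subset L$. Lemma \ref{le out2} and \eqref{eq count} with $D=K$ give $Z_n(x,R)\leq C(1+R)^2\theta^n$. Hence $\Lc_t^n1\leq C_t\theta^n$. Iterating \eqref{eq jensen}, we obtain $\Ec(m)-s\log d-t\int\ell\,dm\leq\log\theta$. It remains to let $t\to0$.

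(b) Take $D=O$. By \eqref{eq count} and Proposition \ref{prop drift},
$$c\sum_{n\geq0}Z_n(x,R)\leq\operatorname*{ess\,inf}_{B(x,r_0e^{-R})}w\leq\sup u-\sup_{B(x,r_0e^{-R})}u_\tau.$$
The right-hand side is at most $C(1+R)$, uniformly in $x$. It is $o(R)$ if the Lelong number of $\tau$ at $x$ vanishes. By \eqref{eq laplace}, the function $g_t:=\sum_{n\geq0}\Lc_t^n1$ satisfies $1\leq g_t\leq C/t$. By dominated convergence, $tg_t(x)\to0$ as $t\to0$ whenever the Lelong number at $x$ vanishes.

Since $\Lc_tg_t=g_t-1$, inequality \eqref{eq jensen} gives
$$\int\frac{dm}{g_t}\leq-\int\log\Big(1-\frac1{g_t}\Big)dm\leq s\log d-\Ec(m)+t\int\ell\,dm.$$
Letting $t\to0$ yields $\Ec(m)\leq s\log d$. If equality holds, then $\int(tg_t)^{-1}dm\leq\int\ell\,dm<\infty$ for all $t$. By Fatou's lemma, the set where $tg_t\to0$ has measure zero.
\end{proof}

\subsection{Periodic hypersurfaces}

Let $Y=\{P=0\}$ be an irreducible hypersurface of degree $D$ with $f^q(Y)=Y$. Put $h:=|P(z)|/\|z\|^D$, normalized so that $h\leq1$. If $F$ is a homogeneous lift of $f$, then $P$ divides $P\circ F^q$. Hence
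\begin{equation}\label{eq kappa}
h\circ f^q=\kappa\,h
\end{equation}
for a \textit{continuous} function $\kappa=\kappa_{Y,q}\geq0$ on $\Pb^k$, and $\log\kappa$ is quasi-psh.

\begin{proposition}\label{prop alg}
Let $m$ be an invariant probability measure on $K$ with $\log J\in L^1(m)$ and $\Ec(m)\geq s\log d$. Then there are $Y$ and $q$ as above with $\int\log\kappa_{Y,q}\,dm<0$.
\end{proposition}

\begin{proof}
Since $f(N)\subset N$, the restrictions of $m$ to $N$ and $\Omega$ are invariant. The number $\Ec(m)$ is the corresponding weighted average of the folding entropies of their normalizations. By Lemma \ref{le fold}, $m(N)=1$, $\Ec(m)=s\log d$, and $m$ is carried by the set where $\tau$ has a positive Lelong number. By Siu's theorem \cite{Si}, this set is a countable union of proper subvarieties, all contained in $K$.

Proceeding by increasing dimension, write $m=\sum_Ym_Y$. The sum runs over countably many irreducible proper subvarieties $Y\subset K$, and $m_Y\neq0$ is carried by $Y$ and gives no mass to its proper subvarieties. This decomposition is unique. As $f$ is finite, invariance gives $m_Y=\sum_{f(Y')=Y}f_*m_{Y'}$. So $Y\mapsto f(Y)$ preserves a probability on a countable set. It is therefore a permutation with finite cycles, and $f_*m_Y=m_{f(Y)}$.

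Let $e_Y$ be the degree of $f\colon Y\to f(Y)$. For $m_{f(Y)}$-almost every $x$, the measure $m_x$ is carried by the $e_Y$ points of $f^{-1}(x)\cap Y$. The product of the $e_Y$ along a cycle of length $q$ is $d^{q\dim Y}$, and $\|m_Y\|$ is constant along the cycle. Hence
$$s\log d=\Ec(m)\leq\sum_Y\|m_Y\|\log e_Y=\sum_Y\|m_Y\|\dim Y\,\log d.$$
So all the $Y$ are hypersurfaces, and almost all the $m_x$ are uniform on these $e_Y$ points.

Fix one $Y$, of period $q$, and put $g:=f^q$ and $e:=d^{qs}$. By composition, $m_Y$ is the integral, with respect to $dm_Y(x)$, of the uniform probability on the $e$ points of $g^{-1}(x)\cap Y$. For almost every $x$ these points are not critical for $g$. Let $\gamma_1,\dots,\gamma_e$ be the corresponding inverse branches of $g$ near such an $x$.

Apply Proposition \ref{prop drift} to the map $g$ and its invariant current $[Y]/D$, whose potential is $D^{-1}\log h$. We get a bounded $\omega$-psh function $u_Y$ and $c_Y>0$ such that $w_Y:=u_Y-D^{-1}\log h\geq0$ satisfies
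$$w_Y\geq c_Y+\Lambda^qw_Y\geq c_Y+\frac1e\sum_{i=1}^ew_Y\circ\gamma_i$$
almost everywhere near $x$. By \eqref{eq kappa}, the terms $\log h$ cancel, and we are left with
$$u_Y\geq c_Y+\frac1e\sum_{i=1}^e\Big(u_Y+\frac1D\log\kappa\Big)\circ\gamma_i.$$
Both sides are quasi-psh, so this holds everywhere near $x$, in particular at $x$. We integrate against $m_Y$. As $u_Y$ is bounded, we obtain
$$\int\log\kappa\,dm_Y\leq-Dc_Y\|m_Y\|<0.$$

The measure $m':=m-m_Y$ is $g$-invariant and gives no mass to $Y$. For $m'$-almost every $x$,
$$\frac1n\sum_{j<n}\log\kappa(g^j(x))=\frac{\log h(g^n(x))-\log h(x)}n\leq-\frac{\log h(x)}n\longrightarrow0.$$
Since $\log\kappa$ is bounded above, Birkhoff's theorem gives $\int\log\kappa\,dm'\leq0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th gap}}

The sequence $\eta_n(K)\leq\int v_n\omega^k$ is bounded. Assume that it does not decay exponentially. Then $\eta_n(K)^{1/n}\to1$ along a subsequence. Let $\sigma_n:=\one_K\eta_n/\eta_n(K)$. After a further extraction, $\frac1n\sum_{j<n}f^j_*\sigma_n$ converges to an invariant probability measure $m$ on $K$. We will use the following fact three times.

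\medskip\noindent
$(*)$ \textit{Let $\psi\colon\Pb^k\to[-\infty,\infty)$ be continuous. Suppose that for each $\varepsilon>0$, the quantity $\eta_n(K\cap\{\psi^{(n)}\leq-\varepsilon n\})$ decays exponentially. Then $\int\psi\,dm\geq0$.}

\medskip\noindent
Indeed, the $\sigma_n$-measure of this set tends to $0$ along the subsequence. So for the bounded continuous function $\psi_M:=\max(\psi,-M)$ we have
$$\int\psi_M\,dm=\lim\frac1n\int\psi_M^{(n)}d\sigma_n\geq-\varepsilon.$$
We then let $\varepsilon\to0$ and $M\to\infty$.

First take $\psi=\log J$. Since $\eta_n=d^{-sn}e^{\psi^{(n)}}\omega^k$, fact $(*)$ applies, and $\log J\in L^1(m)$.

Next, let $g>0$ be continuous and take $\psi=\log(\Lambda g\circ f)-\log g$, as in the Donsker--Varadhan variational formula \cite{DV}. We have $\Lambda(e^{-\psi})=1$, hence $\int e^{-\psi^{(n)}}d\eta_n=1$. By Markov's inequality $(*)$ applies, and
$$\int\log\Lambda g\,dm\geq\int\log g\,dm.$$
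This extends to Borel functions $g$ bounded between two positive constants, by bounded approximation almost everywhere for $m+f^*m$. Take $g=p+\varepsilon$. Since $p$ vanishes at critical points, $\Lambda g\leq d^{-s}(1+d^k\varepsilon)$ holds $m$-almost everywhere. Letting $\varepsilon\to0$ gives $\Ec(m)\geq s\log d$.

Proposition \ref{prop alg} now provides $Y$ and $q$ with $\int\log\kappa\,dm<0$. Take $\psi=\log\kappa$ and put $\tilde h:=\prod_{i<q}h\circ f^i$. By \eqref{eq kappa}, for Lebesgue almost every point,
$$\psi^{(n)}=\log\tilde h\circ f^n-\log\tilde h\geq\log\tilde h\circ f^n.$$
Therefore
$$\eta_n(K\cap\{\psi^{(n)}\leq-\varepsilon n\})\leq\int_{\{\tilde h\leq e^{-\varepsilon n}\}}v_n\,\omega^k\leq\|v_n\|_{L^2}\operatorname{Vol}\{\tilde h\leq e^{-\varepsilon n}\}^{1/2}.$$
This decays exponentially, because $(v_n)$ is bounded in $L^2$ and a small negative power of $\tilde h$ is integrable. So $(*)$ gives $\int\log\kappa\,dm\geq0$, a contradiction. \qed

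\section{Equidistribution and regularity of potentials}\label{sec equi}

\subsection{Exponential convergence}

Assume that $\Cc:=\Cc_1(K)$ is not empty. Put $K':=f^{-1}(K)$ and $V:=\Pb^k\setminus K'$. Then $\overline V\cap K=\varnothing$ and $f^{-1}(V)\Subset V$. The equilibrium measure $\mu$ satisfies $f^*\mu=d^k\mu$. It is the limit distribution of the preimages of a generic point \cite{DS2}, so it is supported in $V$.

Let $\mathcal H$ be the Banach space of bounded complex-valued pluriharmonic functions on $V$ with zero $\mu$-integral. The operator $\Lambda$ acts on $\mathcal H$, and it is compact since $f^{-1}(V)\Subset V$. Let $\pi$ be the spectral projection onto the finite dimensional space $E$ associated with the eigenvalues of modulus at least $1$. On $\ker\pi$, the powers of $\Lambda$ decay exponentially.

For $S\in\Cc$, let $u_S$ be the $\omega$-psh potential of $S$ with $\int u_S\,d\mu=0$. These functions form a compact family in $L^1$, and $u_{\Lambda S}-u_{\Lambda S'}=\Lambda(u_S-u_{S'})$. Fix an invariant current $S_0\in\Cc$, obtained from Ces\`aro means, and set $\beta_S:=(u_S-u_{S_0})|_V$. The map $\beta\colon\Cc\to\mathcal H$ is affine and continuous, and $\beta_{\Lambda S}=\Lambda\beta_S$. By Lemma \ref{le reg},
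\begin{equation}\label{eq beta}
\beta_{A_rS}=\beta_S\quad\text{whenever }X_r(S)\subset K.
\end{equation}

The proof of the next lemma follows the scheme of \cite[Section 4]{DT}, with Theorem \ref{th gap} in place of the pointwise bound on the number of preimages.

\begin{lemma}\label{le speed}
There are $C>0$ and $\delta<1$ such that, for all $S,S'\in\Cc$ with $\pi\beta_S=\pi\beta_{S'}$,
$$\|u_{\Lambda^nS}-u_{\Lambda^nS'}\|_{L^1}\leq C\delta^n.$$
\end{lemma}

\begin{proof}
Put $y_n:=|\Lambda^n(u_S-u_{S'})|$. There is $\lambda<1$ with $y_n\leq C\lambda^n$ on $V$. By Theorem \ref{th gap} applied to $f^{-2}(U)$, we may also assume that $\eta_n(K')\leq C\lambda^n$. Separating the preimages in $K'$ from those in $V$, we get $y_{n+1}\leq\Lambda(\one_{K'}y_n)+C\lambda^n$. By induction,
$$\one_{K'}y_n\leq\Lambda^n(\one_{K'}y_0)+C\sum_{j<n}\lambda^j\Lambda^{n-1-j}\one_{K'}.$$
The integral of the sum is $O(n\lambda^n)$.

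For the first term, $\eta_n\leq M^n\omega^k$ for some $M$. By the uniform exponential integrability of compact families of quasi-psh functions, there is $a>0$ such that $\int_{\{y_0>R\}}y_0\,\omega^k\leq Ce^{-aR}$. Thus
$$\int_{K'}y_0\,d\eta_n\leq CR\lambda^n+CM^ne^{-aR}.$$
Taking for $R$ a large multiple of $n$ gives the result for any $\delta\in(\lambda,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th speed}]
Let $\Cc_\infty:=\bigcap_n\Lambda^n\Cc$. It is a compact convex subset of $\Cc_1(\Ac)$, and $\Lambda\Cc_\infty=\Cc_\infty$.

If $S\in\Cc_\infty$, write $S=\Lambda^nS_n$ with $S_n\in\Cc$. As $\beta_{S_n}$ is bounded, we get $\beta_S\in E$. If $S'=\Lambda^nS_n'\in\Cc_\infty$ has $\beta_{S'}=\beta_S$, then $\pi\beta_{S_n}=\pi\beta_{S'_n}$, because $\Lambda$ is injective on $E$. Lemma \ref{le speed} then gives $S=S'$. So $\beta$ embeds $\Cc_\infty$ in $E$, and $\Lambda$ is an affine bijection of $\Cc_\infty$.

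The set $\pi\beta(\Cc)$ is bounded and stable under $\Lambda$. On its linear span, $\Lambda$ is power bounded and has no eigenvalue of modulus less than $1$. It is therefore diagonalizable there, with eigenvalues of modulus $1$. Hence $\Lambda^{n_j}$ tends to the identity on this span for some sequence $n_j\to\infty$.

For $S\in\Cc$, a limit value $\Pi S$ of $\Lambda^{n_j}S$ lies in $\Cc_\infty$ and satisfies $\beta_{\Pi S}=\pi\beta_S$. This property determines it. So $\Pi$ is an affine retraction of $\Cc$ onto $\Cc_\infty$. Lemma \ref{le speed}, applied to $S$ and $\Pi S$, gives the required estimate, since $\langle S-S',\phi\rangle=\langle u_S-u_{S'},\ddc\phi\rangle$.

Next we show that $\Cc_\infty$ has finitely many extreme points. The argument is in the spirit of the finiteness theorem of \cite{T2}. Fix $0<r'\ll r$, with $r$ small compared with the distance from $\Ac$ to $\Pb^k\setminus U$. Let $S,S'$ be extreme points whose supports are within Hausdorff distance $r'$. The smooth form $A_{r'}S'$ has compact support in $X_r(S)$, where $A_rS$ is strictly positive. So
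$$A_rS=\varepsilon A_{r'}S'+(1-\varepsilon)S''$$
for some $0<\varepsilon<1$ and $S''\in\Cc$. Applying $\Pi$ and using \eqref{eq beta}, we get $S=\varepsilon S'+(1-\varepsilon)\Pi S''$. Hence $S=S'$. The space of compact subsets of $\Pb^k$ is compact, so there are only finitely many extreme points $\tau_1,\dots,\tau_l$. They are permuted by $\Lambda$, hence fixed by some $\Lambda^{n_0}$, and $\Cc_\infty$ is their convex hull.

Finally, $\Lambda^{nn_0}A_r\tau_i\to\tau_i$ by \eqref{eq beta}. Under (HD), Dinh's theorem says that this limit is $\tau$. So $l=1$ and $\tau_1=\tau$.
\end{proof}

\begin{remark}\rm
Taflin \cite[Theorem 1.2]{T2} constructs attracting currents $\tau$ with trapping regions $D_\tau$ such that the Ces\`aro means of $\Lambda^nR$ tend to $\tau$ for all continuous $R\in\Cc_1(D_\tau)$. If $S\in\Cc_1(D_\tau)$ is invariant, then $\Lambda^nA_rS\to S$ by Lemma \ref{le speed} and \eqref{eq beta}. Thus $S=\tau$. Together with Theorem \ref{th speed}, this settles in codimension $1$ the questions on uniqueness and speed asked in the introduction of \cite{T2}.
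\end{remark}

\subsection{Continuous potentials}

We prove the equivalences in Theorem \ref{th pot}. Clearly (3) implies (1).

Assume (1). The function $w$ of Proposition \ref{prop drift} is then bounded by some $M>c$. By (iii), $\Lambda w\leq(1-c/M)w$ almost everywhere: this is clear on $O$, and $\Lambda w=0$ elsewhere. Therefore
$$c\Lambda^n\one_O\leq\Lambda^nw\leq M(1-c/M)^n$$
almost everywhere. Since $\Lambda^n\one_O$ is lower semicontinuous, the bound on it holds everywhere. As $O$ is a trapping region containing $\supp\tau$, we obtain (2).

Assume (2). We may take $U$ to be the trapping region in (2), so that $\sup\Lambda^n\one_U\leq C\lambda^n$ with $\lambda<1$. For small $r$, the function $v:=A_ru_\tau-u_\tau$ has compact support in $U$. By Lemma \ref{le speed} and \eqref{eq beta}, $\Lambda^nv\to0$ in $L^1$. Hence $v=\sum_{n\geq0}\Lambda^nv'$, where $v':=v-\Lambda v$.

By \cite[Lemma 4.3]{DS1}, two fibers $f^{-1}(x)$ and $f^{-1}(y)$ can be matched so that corresponding points are within $C\dist(x,y)^{d^{-k}}$. In particular, the push-forward of a smooth closed form has H\"older potentials. As $\ddc v'=A_r\tau-\Lambda A_r\tau$, the function $v'$ is H\"older of some exponent $a>0$. It vanishes outside $U$, so
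$$|\Lambda^nv'|\leq C\lambda^n,\qquad|\Lambda^nv'(x)-\Lambda^nv'(y)|\leq Cd^n\dist(x,y)^{ad^{-kn}}.$$
As in \cite{DT}, we use the second bound when $d^{kn}\leq|\log\dist(x,y)|^{1/2}$, and the first one otherwise. Summing gives (3) for $v$, hence for $u_\tau=A_ru_\tau-v$.

\subsection{An example without H\"older continuity}

Let $d\geq5$. Choose binary forms $P,Q,R$ of degree $d$ such that $[P:Q:R]$ is the normalization of a plane curve with only nodes. Choose them so that $[0:0:1]$ lies neither on the curve, nor on a tangent at a node or a flex. A generic triple has these properties. Each line through $[0:0:1]$ then meets the curve with local multiplicities at most $2$.

Put $F:=(P,Q)$. After conjugating $F$ by a linear map and subtracting a multiple of $P$ from $R$, we may assume that $F(1,0)=(1,0)$ and $R(1,0)=0$. For $z=(z_0,z_1)$ and $0<\varepsilon\ll\eta\ll1$, define
$$f[z:t]:=\big[F(z):t^d+\eta(tz_1^{d-1}+t^2z_0^{d-2})+\varepsilon R(z)\big],\qquad U:=\{|t|<M\varepsilon\|z\|\},$$
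where $M>2\max|R|/\|F\|$ is fixed. On $\overline U$, the last coordinate of $f$ is $\varepsilon R(z)+O(\varepsilon(\eta+\varepsilon))\|z\|^d$. So $U$ is a trapping region, and it satisfies (HD).

Let us count the preimages in $U$ of a point $[z':t']$ with $\|z'\|=1$. Up to $d$-th roots of unity, $F(z)=z'$ has $d$ solutions $z^{(1)},\dots,z^{(d)}$, listed with multiplicity. By the choice of the curve, no three of the numbers $R(z^{(i)})$ are equal. By compactness, any three of them form a set whose diameter is bounded below uniformly. A preimage $[z^{(i)}:t]\in U$ forces $R(z^{(i)})-t'/\varepsilon=O(\eta+\varepsilon)$. So at most two indices $i$ occur.

For $z\neq0$, the polynomial $t^d+\eta(tz_1^{d-1}+t^2z_0^{d-2})$ vanishes to order at most $2$ at $t=0$. By Hurwitz's theorem and compactness, for small $\varepsilon$ each index contributes at most two roots $t$. Thus $\Lambda^n\one_U\leq(4/d)^n$, and the attracting current $\tau$ satisfies (2). In particular, $u_\tau$ is continuous.

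The line $\Delta:=\{z_1=0\}$ is invariant, and $f$ acts on it by $t\mapsto t^d+\eta t^2$. The probability measure $\sigma:=\tau\wedge[\Delta]$ is supported in $\{|t|<M\varepsilon\}$. By the projection formula,
$$\sigma=d^{-1}f_*(\tau\wedge f^*[\Delta])\geq d^{-1}f_*\sigma.$$
On this disc $|t|\leq e^{-1}$ and $|f(t)|\leq|t|^2$. Hence $\sigma\{|t|\leq r_n\}\geq d^{-n}$, where $r_n:=e^{-2^n}$. By Jensen's formula, the oscillation of $u_\tau$ on $\{|t|\leq2r_n\}\subset\Delta$ is at least
$$C^{-1}d^{-n}-Cr_n^2=C^{-1}|\log r_n|^{-\log d/\log2}-Cr_n^2.$$
This completes the proof of Theorem \ref{th pot}. \qed

\section{Negative Lyapunov exponent}\label{sec hyp}

\begin{proof}[Proof of Theorem \ref{th hyp}]
We use \cite[Theorem 1.4]{DT}, which adapts a result of de Th\'elin \cite{dT}. It concerns an ergodic measure of entropy $(k-1)\log d$ whose support has a neighborhood $W$ with
$$d_W:=\limsup_{n\to\infty}\Big(\int_W(f^n)^*\omega^k\Big)^{1/n}<d^{k-1}.$$
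It states that $\chi_{k-1}\geq\frac12\log d$ and $\chi_k\leq\frac12\log(d_W/d^{k-1})$. By Theorem \ref{th gap}, we can take for $W$ a trapping region of $\Ac$.
\end{proof}

Let $T$ be the Green current. If $\tau$ is an attracting current on an attracting set of codimension $1$, the equilibrium measure $\tau\wedge T^{k-1}$ is ergodic and has entropy $(k-1)\log d$ \cite{Di,T2}. It is therefore always hyperbolic, with exactly one negative exponent.

\end{document}
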